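\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Spectrality of Sierpinski-type Moran measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{M_n\}\subset M_2(\Z)$ be a uniformly expanding sequence of expanding matrices, and let $\{D_n\}$ be a bounded sequence of non-collinear three-element subsets of $\Z^2$. We determine when the Moran measure $\mu=\delta_{M_1^{-1}D_1}*\delta_{M_1^{-1}M_2^{-1}D_2}*\cdots$ is spectral. Unless $|\det M_n|=3$ for all large $n$, it is spectral if and only if every convolution of at most four of its factors is spectral. Equivalently, the factors become admissible after a permutation and a change of lattice at each step. The number four is optimal. In the remaining case exactly one more arithmetic condition is needed. The same proof gives a complete criterion on the line for bounded digit sets that are triples or arithmetic progressions of arbitrary lengths.
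\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^d$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis $\{e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda\}$. Such a set $\Lambda$ is a \emph{spectrum} of $\mu$.

The subject goes back to Fuglede \cite{F}, who conjectured that Lebesgue measure on a set is spectral exactly when the set tiles by translations. Tao \cite{T} showed that this is false in general. The first singular continuous spectral measure is due to Jorgensen and Pedersen \cite{JP}. Soon afterwards Strichartz \cite{St} constructed examples in which the contraction and the digits change from step to step. Measures of this kind are the subject of the present paper.

Write $\delta_A$ for the uniform probability measure on a finite set $A$. Let $M_1,M_2,\dots\in M_d(\Z)$ be invertible and \emph{uniformly expanding}, meaning that for some $c_*\ge1$ and $r<1$,
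\begin{equation}\label{1.1}
\|M_{n+1}^{-1}\cdots M_{n+k}^{-1}\|\le c_*r^k\qquad(n\ge0,\ k\ge1).
\end{equation}
This holds for every constant expanding sequence, and whenever $\sup_n\|M_n^{-1}\|<1$. Given a bounded sequence of sets $D_n\subset\Z^d$ containing $0$, the associated \emph{Moran measure} is
\begin{equation}\label{1.2}
\mu=\delta_{P_1D_1}*\delta_{P_2D_2}*\cdots,\qquad P_n=M_1^{-1}\cdots M_n^{-1}.
\end{equation}
Constant sequences give the self-affine measures $\mu_{M,D}$.

\begin{de}
Let $M\in M_d(\Z)$ be invertible and let $D\subset\Z^d$ be finite. The pair $(M,D)$ is \emph{admissible} if $\delta_{M^{-1}D}$ has a spectrum $S\subset\Z^d$. In that case $(M,D,S)$ is a \emph{Hadamard triple}.
\end{de}

Dutkay, Haussermann and Lai \cite{DHL} proved that $\mu_{M,D}$ is spectral whenever $(M,D)$ is admissible. An, He and Tao \cite{AHT} obtained the converse for $D=\{0,e_1,e_2\}\subset\Z^2$. For other triples the converse fails. Building on \cite{CL,LW}, Liu, Zhang, Wang and Chen found that it is restored by a change of lattice.

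\begin{thm}[\cite{LZWC}]\label{t1.2}
Let $M\in M_2(\Z)$ be expanding and let $D\subset\Z^2$ be a non-collinear triple containing $0$. Then $\mu_{M,D}$ is spectral if and only if $(QMQ^{-1},QD)$ is admissible for some invertible matrix $Q$.
\end{thm}

Much less is known for non-constant sequences. On the line, there are criteria for two-element digit sets \cite{DL}, for triples \cite{AHH,FW}, and for consecutive digits \cite{ALZ}. Mixtures of pairs and triples were studied by Shi \cite{Sh} and, recently, by Cao, Deng and Li \cite{CDL}. The planar results known to us, such as \cite{DHLY,WD}, concern special digit sets or special matrices. They leave the following question open.

\medskip
\noindent{\bf(Qu 1):} Let $M_n\in M_2(\Z)$, and let
\begin{equation}\label{1.3}
D_n=\{0,\alpha_n,\beta_n\}\subset\Z^2,\qquad \det(\alpha_n,\beta_n)\ne0,
\end{equation}
be an arbitrary bounded sequence. When is the measure \eqref{1.2} spectral?
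\medskip

The answer involves two lattices attached to the $n$th factor,
\[
\Gamma_n=P_n(\Z\alpha_n+\Z\beta_n),\qquad
\Gamma_n'=P_n\big(3\Z\alpha_n+\Z(\alpha_n+\beta_n)\big).
\]
For $F\subset\N$ put $\Gamma_F=\sum_{i\in F}\Gamma_i$, and put $\Gamma_{>m}=\sum_{i>m}\Gamma_i$. We call $j\in F$ \emph{free in $F$} if
\[
\Gamma_j\not\subset\Gamma_j'+\Gamma_{F\setminus\{j\}}.
\]
We also need the condition
\begin{equation}\tag{G}
\Gamma_{>m}=\Gamma_{>0}\quad\text{for every }m\ge1 .
\end{equation}

\begin{thm}\label{t1.3}
Let $\mu$ be given by \eqref{1.2}, where the $M_n\in M_2(\Z)$ are expanding and satisfy \eqref{1.1}, and $\{D_n\}$ is a bounded sequence of the form \eqref{1.3}. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every convolution of at most four of the factors $\delta_{P_nD_n}$, with distinct indices, is spectral.
\item Every non-empty set of at most four indices has a free member.
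\item There are a permutation $\pi$ of $\N$ and $Q_0,Q_1,\ldots\in GL_2(\Q)$ such that all the pairs $\big(Q_kQ_{k-1}^{-1},\,Q_kP_{\pi(k)}D_{\pi(k)}\big)$ are integral and admissible.
\end{enumerate}
If $|\det M_n|\ne3$ for infinitely many $n$, then $\mu$ is spectral if and only if these conditions hold. If $|\det M_n|=3$ for all large $n$, then $\mu$ is spectral if and only if these conditions and {\rm(G)} hold.
\end{thm}

This answers (Qu 1) under \eqref{1.1}. The matrices may be unbounded, and no congruence condition is placed on the digits. Examples \ref{e1}--\ref{e3} show that four cannot be replaced by three, and that neither the permutation nor (G) can be omitted.

On the line the method allows digit sets of different sizes. Let $M_n=b_n$ be integers with $|b_n|\ge2$, and put $B_n=b_1\cdots b_n$. Let $\{D_n\}$ be bounded, with each $D_n$ of one of the following two kinds.
\begin{itemize}
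\item $D_n=t_n\{0,1,\dots,N_n-1\}$, where $t_n\ne0$ and $N_n\ge2$. Factor $N_n$ into primes as $\ell_1\cdots\ell_s$, and record the $s$ pairs $(\ell_i,\ t_n\ell_1\cdots\ell_{i-1}/B_n)$.
\item $D_n=t_n\{0,u_n,u_n'\}$, where $t_n\neq0$, $\gcd(u_n,u_n')=1$ and $\{u_n,u_n'\}\equiv\{1,2\}\pmod 3$. Put $N_n=3$ and record the pair $(3,\ t_n/B_n)$.
\end{itemize}
Any other triple has a Fourier transform without zeros, and then $\mu$ is not spectral by \cite[Lemma 2.2]{DHLau}. List the recorded pairs in order as $(p_j,a_j)$, $j\ge1$. For $i\ne j$ draw an arrow $j\to i$ if $v_{p_j}(a_i)\le v_{p_j}(a_j)$, where $v_p$ is the $p$-adic valuation.

\begin{thm}\label{t1.4}
In this setting $\mu$ is spectral if and only if both of the following hold.
\begin{enumerate}[\rm(i)]
\item The arrows form no directed cycle.
\item Either $\sup_n|B_n|/(N_1\cdots N_n)=\infty$, or the group generated by $\{a_j:j>m\}$ is the same for all $m\ge0$.
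\end{enumerate}
\end{thm}

Some of the one-dimensional papers cited above allow unbounded digits, so Theorem \ref{t1.4} overlaps with them without containing them. Its new feature is that both the lengths and the common differences are arbitrary bounded sequences.

We describe the strategy. The main idea comes from Theorem \ref{t1.2}: the lattice $\Z^2$ should be replaced by one adapted $3$-adically to the digits. We choose such a lattice at every step, and we reorder the factors as well. Reordering by valuations appears on the line in \cite{AHH,DL}. Planar lattices are not totally ordered, and there the order is supplied by Perron's theorem on cube tilings. The link between cube tilings and spectra is familiar from \cite{IP,LRW}.

Both theorems are deduced from Theorem \ref{t2.2}, in which $p_n=\#D_n$ is prime. With
\[
\Delta_n=\frac{|\det(M_1\cdots M_n)|}{p_1\cdots p_n},
\]
its proof has two cases.

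\textbf{Case I:} $\sup_n\Delta_n=\infty$.

\textbf{Case II:} $\sup_n\Delta_n<\infty$.

\noindent In both cases we build a spectrum on a tree of cosets, as in \cite{DHLai,DHS}. The tails of $\mu$ need not be equi-positive in the sense of \cite{AFL}. We therefore optimize over all choices in the tree and count the vertices where the optimum is small.

Section 2 states Theorem \ref{t2.2}, proves the results about finite sets of factors, and deduces Theorems \ref{t1.3} and \ref{t1.4}. Section 3 treats Case I. Section 4 treats Case II and ends with examples and an open question.

\section{Preliminaries}

Let $\hat\nu(\xi)=\int e^{2\pi i\langle\xi,x\rangle}d\nu(x)$. A set $\Lambda$ is \emph{orthogonal for} $\nu$ if $\hat\nu(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$. For such a set, the function
\[
\Sigma_\nu(\Lambda,\xi)=\sum_{\lambda\in\Lambda}|\hat\nu(\xi-\lambda)|^2
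\]
is continuous and at most $1$. It equals $1$ identically if and only if $\Lambda$ is a spectrum \cite{JP}.

We write $m_D=\hat\delta_D$ and $X^\perp=\{\xi:\langle\xi,x\rangle\in\Z\text{ for all }x\in X\}$. Lattices always have full rank.

\begin{de}
A set $D\subset\Q^d$ containing $0$ is of \emph{prime type} if $p=\#D$ is prime, $D$ generates a lattice $\Gamma(D)$, and there is a sublattice $\Gamma'(D)$ of index $p$ such that the zero set of $m_D$ is $\Gamma'(D)^\perp\setminus\Gamma(D)^\perp$.
\end{de}

Three complex numbers of modulus one have sum zero only if they form an equilateral triangle. Hence the triples \eqref{1.3} are of prime type, with $\Gamma'(D_n)=3\Z\alpha_n+\Z(\alpha_n+\beta_n)$. On the line, $t\{0,\dots,p-1\}$ and the triples of Theorem \ref{t1.4} are of prime type, with $\Gamma=t\Z$ and $\Gamma'=pt\Z$.

From now on the $M_n\in M_d(\Z)$ satisfy \eqref{1.1}, but need not be individually expanding. The $D_n\subset\Z^d$ belong to a finite family of sets of prime type. Put
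\[
p_n=\#D_n,\quad A_n=P_nD_n,\quad m_n=m_{A_n},\quad \Gamma_n=P_n\Gamma(D_n),\quad\Gamma_n'=P_n\Gamma'(D_n).
\]
Let $Z_n=\Gamma_n'^\perp\setminus\Gamma_n^\perp$ be the zero set of $m_n$. Let $\mu_F$ be the convolution of the $\delta_{A_i}$ with $i\in F$, and let $\mu_{>m}$ be the convolution of those with $i>m$.

Freeness and (G) are defined as in Section 1. For finite $F$, duality shows that $j$ is free in $F$ if and only if $Z_j\cap\Gamma_{F\setminus\{j\}}^\perp\neq\emptyset$. An index that is free in $F$ is free in every subset containing it. We consider the condition
\begin{equation}\tag{H}
\text{every non-empty finite subset of $\N$ has a free member.}
\end{equation}

\begin{thm}\label{t2.2}
Suppose that $d=1$, or that $d=2$ and all $p_n$ are equal. In Case I, $\mu$ is spectral if and only if {\rm(H)} holds. In Case II, $\mu$ is spectral if and only if {\rm(H)} and {\rm(G)} hold.
\end{thm}

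Fix $q\in\N$ with $q\Z^d\subset\Gamma'(D_n)$ for all $n$. Put $P_0=I$, $L_n=P_n\Z^d$ and $G_n=(qL_n)^\perp$. The $L_n$ increase, the $G_n$ decrease, and
\begin{equation}\label{2.1}
qL_n\subset\Gamma_n'\subset\Gamma_n\subset L_n,\qquad Z_n\subset G_n,\qquad P_n^tG_n=q^{-1}\Z^d .
\end{equation}
By \eqref{1.1}, $\bigcap_nG_n=\{0\}$. The zero set of $\hat\mu_F$ is $\bigcup_{i\in F}Z_i$. In particular, all zeros of $\hat\mu_{>m}$ lie in $G_m$.

Call the cosets of $\Gamma_i^\perp$ the \emph{$i$-classes}. The function $m_i$ is constant on each of them. A coset of $\Gamma_i'^\perp$ consists of $p_i$ classes, whose representatives $c$ form a spectrum of $\delta_{A_i}$. Thus
\begin{equation}\label{2.2}
\sum_c|m_i(\xi-c)|^2=1\qquad(\xi\in\R^d).
\end{equation}

Let $F\subset J\subset\N$. A \emph{selection} $s$ picks, for each $i\in J\setminus F$, one $i$-class in every coset of $\Gamma_i'^\perp$. Let $\Lambda_s$ be the set of points of $\Lambda$ that lie in a picked $i$-class for every such $i$. The next lemma extends the decomposition of spectra used in \cite{DHLau} to the removal of arbitrary factors.

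\begin{lemma}\label{l2.3}
Let $\Lambda$ be a spectrum of $\mu_J$.
\begin{enumerate}[\rm(i)]
\item If $J\setminus F$ is finite, then every $\Lambda_s$ is a spectrum of $\mu_F$.
\item If $F$ is finite, then some $\Lambda_s$ is a spectrum of $\mu_F$. Moreover, every spectrum of $\mu_F$ has $\prod_{i\in F}p_i$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation, $\Lambda\subset G_0$. No difference of points of $\Lambda_s$ lies in $Z_i$ for $i\in J\setminus F$, so $\Lambda_s$ is orthogonal for $\mu_F$.

Fix $\xi$ and choose $s$ at random, independently for each $i$ and each coset meeting $\Lambda$. The class of $c$ is picked with probability $|m_i(\xi-c)|^2$, which is legitimate by \eqref{2.2}. A point $\lambda$ belongs to $\Lambda_s$ with probability $|\hat\mu_{J\setminus F}(\xi-\lambda)|^2$. Hence the expectation of $\Sigma_{\mu_F}(\Lambda_s,\xi)$ is $\Sigma_{\mu_J}(\Lambda,\xi)=1$. Since this random variable is at most $1$, it equals $1$ almost surely.

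(i) Each $\Gamma_i'^\perp$ has finite index in $G_0$, so only finitely many choices are made. If $\xi\notin G_0$, every outcome has positive probability. Thus $\Sigma_{\mu_F}(\Lambda_s,\xi)=1$ for all $s$ and all $\xi\notin G_0$, and by continuity for all $\xi$.

(ii) The sets $\Lambda_s$ are finite subsets of the countable set $\Lambda$. So one of them satisfies $\Sigma_{\mu_F}(\Lambda_s,\xi)=1$ on a set of positive measure, and by analyticity everywhere.

For the last claim, take $i\in F$ and number the $i$-classes in each coset from $1$ to $p_i$. By (i), this splits a spectrum of $\mu_F$ into $p_i$ spectra of $\mu_{F\setminus\{i\}}$. Induction on $\#F$ finishes the proof.
\end{proof}

We use the following case of Keller's conjecture.

\begin{thm}[Perron \cite{P}]\label{t2.4}
For $k\le6$, every tiling of $\R^k$ by translates of the unit cube contains two cubes that share a complete $(k-1)$-dimensional face.
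\end{thm}

\begin{pro}\label{p2.5}
\begin{enumerate}[\rm(i)]
\item Suppose that $1\le\#F\le4$, that $p_i=p$ for all $i\in F$, and that $\mu_F$ is spectral. Then $F$ has a free member.
\item Suppose that $d=2$ and $p_n=p$ for all $n$. If every non-empty set of at most four indices has a free member, then {\rm(H)} holds.
\item Suppose that $d=1$ and that $\mu_F$ is spectral for every finite $F$. Then {\rm(H)} holds.
\end{enumerate}
Consequently, under the hypotheses of Theorem \ref{t2.2}, spectrality of $\mu$ implies {\rm(H)}.
\end{pro}

\begin{proof}
(i) Let $k=\#F$, and let $\Lambda$ be a spectrum of $\mu_F$. Then $\#\Lambda=p^k$. For $i\in F$ define $x_i:\Lambda\to\R/p\Z$ as follows. Give different fractional parts to different cosets of $\Gamma_i'^\perp$, and give the integer parts $0,\dots,p-1$ to the $i$-classes inside each coset. Then $x_i(\lambda)=x_i(\lambda')$ if and only if $\lambda-\lambda'\in\Gamma_i^\perp$. Also, $x_i(\lambda)-x_i(\lambda')$ is a non-zero element of $\Z/p\Z$ if and only if $\lambda-\lambda'\in Z_i$.

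By orthogonality, the $p^k$ unit cubes placed at the points $(x_i(\lambda))_{i\in F}$ have disjoint interiors in $(\R/p\Z)^k$. By volume they tile this torus. Lift the tiling to $\R^k$ and apply Theorem \ref{t2.4}. We obtain $\lambda,\lambda'$ and $j\in F$ with $\lambda-\lambda'\in Z_j\cap\Gamma_{F\setminus\{j\}}^\perp$. So $j$ is free.

(ii) Suppose that a finite set $F\neq\emptyset$ has no free member. The space $W=\Gamma_F/p\Gamma_F$ has dimension two over $\Z/p\Z$. Choose $F_1\subset F$ with $\#F_1\le2$ such that $\Gamma_{F_1}$ maps onto $W$.

For $j\in F_1$, the image $W_j$ of $\Gamma_j'+\Gamma_{F_1\setminus\{j\}}$ has codimension at most one. If $W_j\ne W$, then, since $j$ is not free in $F$, there is $i(j)\in F\setminus\{j\}$ such that the image of $\Gamma_{i(j)}$ is not contained in $W_j$. Adjoin these indices to $F_1$. This gives a set $F_2$ with $\#F_2\le4$.

For each $j\in F_2$, the lattice $\Gamma_j'+\Gamma_{F_2\setminus\{j\}}$ maps onto $W$. So its index in $\Gamma_F$ is prime to $p$. Its index in $\Gamma_{F_2}$ divides $p$, and therefore equals $1$. Thus $F_2$ has no free member, a contradiction.

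(iii) Write $\Gamma_j=a_j\Z$ and $h_j=v_{p_j}(a_j)$, and draw arrows as in Section 1. Then $j$ is free in $F$ if and only if no arrow goes from $j$ to another member of $F$. So (H) says that there is no directed cycle.

Suppose that $F$ is a directed cycle, and let $\Lambda\subset\Q$ be a spectrum of $\mu_F$. Let $x_j(\lambda)$ be the coefficient of $p_j^{-h_j-1}$ in the $p_j$-adic expansion of $\lambda$. If $\lambda-\lambda'\in Z_j$, then $v_{p_j}(\lambda-\lambda')=-h_j-1$, so $x_j(\lambda)\ne x_j(\lambda')$. Hence
\[
(x_j)_{j\in F}:\Lambda\to\prod_{j\in F}\{0,\dots,p_j-1\}
\]
is injective. By Lemma \ref{l2.3}(ii) it is bijective. In particular, the pairs $(p_j,h_j)$ are distinct.

Choose $\lambda,\lambda'\in\Lambda$ that differ in every coordinate. Then $\lambda-\lambda'\in Z_i$ for some $i\in F$. Take $j\in F$ with $j\to i$. If $p_j\ne p_i$, then $v_{p_j}(\lambda-\lambda')\ge-v_{p_j}(a_i)\ge-h_j$. If $p_j=p_i$, then $h_i<h_j$, and $v_{p_j}(\lambda-\lambda')=-h_i-1\ge-h_j$. In both cases $x_j(\lambda)=x_j(\lambda')$, a contradiction.

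The final assertion follows from (i)--(iii) and Lemma \ref{l2.3}(ii).
\end{proof}

Next we pass from finite sets to one ordering of all the factors. Call a permutation $\pi$ of $\N$ a \emph{tower} if $\pi(k)$ is free in $\{\pi(1),\dots,\pi(k)\}$ for every $k$. Fix an integer $c_0\ge\log_2q^d$.

\begin{lemma}\label{l2.6}
Condition {\rm(H)} holds if and only if there is a tower. For every tower, the numbers $n_k=\max_{j\le k}\pi(j)$ satisfy $k\le n_k\le k+c_0$.
\end{lemma}

\begin{proof}
Given a tower, the last element of any finite set is free in that set.

Conversely, assume (H). Call a linear order \emph{good} if each $j$ is free in $\{j\}\cup F$ for every finite set $F$ of its predecessors. Removing free members one at a time gives a good order on each set $\{1,\dots,N\}$. A diagonal argument then gives a good order $\prec$ on $\N$.

In any good order, for each $n$ at most $c_0$ indices $j<n$ satisfy $j\succ n$. Indeed, adding their lattices to $\Gamma_n$ in the order $\prec$ gives a strictly increasing chain between $qL_n$ and $L_n$. Applied to a tower, this gives $n_k\le k+c_0$. It also shows that at most $c_0$ indices have infinitely many predecessors. The other indices form an initial segment $i_1\prec i_2\prec\cdots$.

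Let $j$ be the first index after this segment, if there is one. Put
\[
Y_k=\Gamma_{\{i_1,\dots,i_k\}},\qquad X_k=Y_{k-1}+\Gamma_{i_k}'\subsetneq Y_k .
\]
The increasing sequence $\Gamma_j\cap Y_k$ stabilizes. For large $k$ we therefore have
\[
Y_k\cap(X_k+\Gamma_j)=X_k+(Y_k\cap\Gamma_j)=X_k,
\]
so $i_k$ remains free when $j$ is added to its predecessors. Thus $j$ can be moved to a sufficiently late position inside the segment, and the order stays good. Repeating this at most $c_0$ times gives a tower.
\end{proof}

For a tower $\pi$, put
\[
\Theta_0=\Gamma_{\pi(1)}',\qquad\Theta_k=\Theta_{k-1}+\Gamma_{\pi(k)},\qquad
g_k=[\Theta_{k-1}+\Gamma'_{\pi(k)}:\Theta_{k-1}].
\]
Then, for $k\ge1$,
\begin{equation}\label{2.3}
[\Theta_k:\Theta_{k-1}]=g_kp_{\pi(k)},\qquad qL_{n_k}\subset\Theta_k\subset L_{n_k}.
\end{equation}
Comparing covolumes and using Lemma \ref{l2.6}, we see that $g_1\cdots g_k/\Delta_{n_k}$ is bounded above and away from zero. Also $\Delta_k\le(\max_np_n)^{c_0}\Delta_{n_k}$. Therefore
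\begin{equation}\label{2.4}
\text{Case II holds}\iff g_k=1\text{ for all large }k .
\end{equation}

\begin{proof}[Proof of Theorems \ref{t1.3} and \ref{t1.4}, assuming Theorem \ref{t2.2}]
We begin with Theorem \ref{t1.3}. Proposition \ref{p2.5} gives (i)$\Rightarrow$(ii)$\Rightarrow$(H).

Assume (H), and order a finite set $F$ as $i_1,\dots,i_k$ according to a tower. Choose $u_j\in Z_{i_j}\cap\Gamma_{\{i_1,\dots,i_{j-1}\}}^\perp$. Then $\sum_j\{0,u_j,2u_j\}$ is an orthogonal set of $3^k$ points, so it is a spectrum of $\mu_F$. This gives (i).

For (iii), take a tower and let $Q_k$ map $\Theta_k$ onto $\Z^2$. The pairs in (iii) are then integral. If $u\in Z_{\pi(k)}\cap\Theta_{k-1}^\perp$, the set $S=Q_{k-1}^{-t}\{0,u,2u\}\subset\Z^2$ shows that the $k$th pair is admissible.

Conversely, assume (iii). The lattices $Q_k^{-1}\Z^2$ increase and contain $\Gamma_{\pi(k)}$. Admissibility gives a point of $Z_{\pi(k)}\cap(Q_{k-1}^{-1}\Z^2)^\perp$. So $\pi$ is a tower, and (H) holds.

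It remains to identify Case II when (H) holds. In Case II, \eqref{2.3} and \eqref{2.4} show that the part of $\det(M_1\cdots M_n)$ prime to $3$ is bounded. So for large $n$ the integer $|\det M_n|\ge2$ is a power of $3$. As $\Delta_n$ is bounded, $|\det M_n|=3$ for all large $n$. The converse is clear, and Theorem \ref{t1.3} follows.

For Theorem \ref{t1.4}, use the direct sum
\[
\{0,\dots,N_n-1\}=\bigoplus_{i=1}^s\ell_1\cdots\ell_{i-1}\{0,\dots,\ell_i-1\}
\]
to replace step $n$ by $s$ steps of prime type, with matrices $b_n,1,\dots,1$. Since $s$ is bounded, \eqref{1.1} still holds. Case II becomes $\sup_n|B_n|/(N_1\cdots N_n)<\infty$. Condition (H) was identified with the absence of directed cycles in the proof of Proposition \ref{p2.5}(iii). Now apply Theorem \ref{t2.2}.
\end{proof}

\section{Proof of Theorem \ref{t2.2} in Case I}

Necessity is contained in Proposition \ref{p2.5}. In this section we assume (H) and fix a tower $\pi$. Put $\nu_k=\mu_{\{\pi(j):j>k\}}$, so that $\nu_0=\mu$. Everything before Theorem \ref{t3.4} applies in Case II as well.

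A \emph{cell of level $k$} is a coset of $\Theta_k^\perp$ contained in $\Theta_0^\perp$. A cell of level $k-1$ splits into $g_k$ cosets of $(\Theta_{k-1}+\Gamma_{\pi(k)}')^\perp$, called its \emph{blocks}. Each block splits into $p_{\pi(k)}$ cells of level $k$, called \emph{children} of the original cell. Two points in different cells of one block have their difference in $Z_{\pi(k)}$.

Call $\Lambda\subset\Theta_0^\perp$ \emph{regular} if, for every cell $C$, the set $\Lambda\cap C$ lies in a single block of $C$. Since $\bigcap_k\Theta_k^\perp=\{0\}$, a regular subset of a cell of level $k$ is orthogonal for $\nu_k$.

Fix $\xi\in\R^d$. The \emph{weight} of a cell $C$ of level $k\ge1$ is $w(C)=|m_{\pi(k)}(\xi-\lambda)|^2$, where $\lambda\in C$ is arbitrary. By \eqref{2.2}, the weights in each block sum to $1$. For cells $C'\subset C$, let $w(C,C')$ be the product of the weights along the chain from $C$ to $C'$, with $C$ itself omitted.

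For $C$ of level $k$, define
\[
V_\xi(C)=\sup\{\Sigma_{\nu_k}(\Lambda,\xi):\Lambda\subset C\text{ finite and regular}\}.
\]
A regular subset of $C$ is a union of arbitrary regular subsets of the children in one block. Therefore
\begin{equation}\label{3.1}
V_\xi(C)=\max_{B}\sum_{C'\subset B}w(C')V_\xi(C'),
\end{equation}
where $B$ runs over the blocks of $C$ and $C'$ over the children in $B$. In particular,
\begin{equation}\label{3.2}
\text{every block of $C$ contains a child $C'$ with }V_\xi(C')\le V_\xi(C).
\end{equation}

\begin{lemma}\label{l3.1}
Suppose that $\inf_CV_\xi(C)>0$ for each $\xi$, the infimum being over all cells. Then every $\nu_k$ has a spectrum contained in $\Theta_k^\perp$.
\end{lemma}

\begin{proof}
Let $C=\Theta_k^\perp$, and let $\Lambda\subset C$ be finite, non-empty and regular. Fix $\xi$, and take $0<c<\inf V_\xi$. Put $\sigma=\Sigma_{\nu_k}(\Lambda,\xi)$.

Call a cell $C'\subsetneq C$ an \emph{exit} if it misses $\Lambda$ but the block to which it belongs meets $\Lambda$. The exits are pairwise disjoint. For $K>k$, the numbers $w(C,C')$ sum to $1$ when $C'$ runs over the exits of level at most $K$ and the cells of level $K$ that meet $\Lambda$. The contribution of the latter cells tends to $\sigma$ as $K\to\infty$. Hence
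\[
\sum_{C'\text{ exit}}w(C,C')=1-\sigma .
\]

Adjoining regular subsets of exits to $\Lambda$ preserves regularity. So $\Lambda$ has a finite regular extension in $C$ whose sum at $\xi$ is at least $\sigma+c(1-\sigma)$. By iteration, the sum can be brought arbitrarily close to $1$.

Let $\xi_1,\xi_2,\dots$ visit every point of a countable dense set infinitely often. Starting from $\{0\}$, choose increasing finite regular sets $\Lambda_j\subset C$ with $\Sigma_{\nu_k}(\Lambda_j,\xi_j)\ge1-1/j$. Their union is regular, and its sum equals $1$ on a dense set. It is therefore a spectrum.
\end{proof}

To estimate $V_\xi$ we rescale the tails. Put
\[
\Phi_n(\eta)=\prod_{j\ge1}m_{D_{n+j}}\big(M_{n+j}^{-t}\cdots M_{n+1}^{-t}\eta\big),\qquad
\phi_n(\eta)=\sup_{l\in\Z^d}|\Phi_n(\eta+l)|,
\]
so that $\hat\mu_{>n}(\xi)=\Phi_n(P_n^t\xi)$. By \eqref{1.1}, there is $\rho>0$ such that $|\Phi_n(\eta)|\ge1/2$ for all $n$ and all $|\eta|\le\rho$. Fix $K$ with $c_*r^K\sqrt d<\rho/2$.

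\begin{lemma}\label{l3.2}
\begin{enumerate}[\rm(i)]
\item If $\{M_n\}$ is bounded, then for each $\delta>0$ there is $c(\delta)>0$ such that $\phi_n(\eta)\ge c(\delta)$ for all $n$ and all $\eta$ with $\dist(\eta,q^{-1}\Z^d)\ge\delta$.
\item If $\{M_n\}$ is unbounded, then $\limsup_{n}\inf_\eta\phi_n(\eta)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $\eta\in[0,1]^d$. The product of the first $K$ factors of $\Phi_n$ is one of finitely many continuous functions, whose zeros all lie in $q^{-1}\Z^d$. The product of the other factors has modulus at least $1/2$. The claim follows by compactness.

(ii) Since the $M_n^{-1}$ are bounded, a subsequence of $\{M_n\}$ is bounded exactly when its determinants are. If the claim fails, there is a sequence of indices $n$, with points $\eta_0=\eta_0(n)\in[0,1]^d$, along which $|\det M_{n+1}|\to\infty$ and $\phi_n(\eta_0)\to0$.

Pass to a subsequence such that, for each $1\le j\le K$, the set $D_{n+j}$ is constant, and either $M_{n+j}$ is constant or $|\det M_{n+j}|\to\infty$. Call $j$ \emph{large} in the second case. Thus $j=1$ is large. Take $\kappa>0$ with $Kc_*\kappa<\rho/2$. We define
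\[
\eta_j=M_{n+j}^{-t}\eta_{j-1}+u_j\qquad(1\le j\le K),
\]
with $u_j=0$ if $j$ is not large. If $j$ is large, we take $u_j\in M_{n+j}^{-t}\Z^d$ with $|u_j|\le\kappa$, chosen as follows.

By Minkowski's theorem, the lattice $M_{n+j}^{-t}\Z^d$ contains non-zero vectors tending to $0$. Along a further subsequence their directions converge to a unit vector $u$, and $M_{n+j}^{-t}\eta_{j-1}$ converges. Taking multiples of these short vectors, we can make $u_j$ converge to $su$ for any given $s\in(0,\kappa)$. The limits of $\eta_j,\eta_{j+1},\dots$, up to the index before the next large one or up to $K$, are then injective affine functions of $s$. Choose $s$ so that none of these limits lies in $q^{-1}\Z^d$.

In this way each $|m_{D_{n+j}}(\eta_j)|$ stays bounded away from zero, and $|\eta_K|\le\rho$. Since $M_{n+j}^t\eta_j\equiv\eta_{j-1}\pmod{\Z^d}$, the point $\eta=M_{n+1}^t\cdots M_{n+K}^t\eta_K$ is congruent to $\eta_0$, and
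\[
\Phi_n(\eta)=\Phi_{n+K}(\eta_K)\prod_{j=1}^Km_{D_{n+j}}(\eta_j).
\]
This contradicts $\phi_n(\eta_0)\to0$.
\end{proof}

The following proposition is the key step. It shows that a small value of $V_\xi$ can persist only along boundedly many branches of the tree.

\begin{pro}\label{p3.3}
Suppose that $\inf_CV_\xi(C)=0$ for some $\xi$. Then there are $\varepsilon>0$, a cell $C_0$ of arbitrarily large level with $V_\xi(C_0)<\varepsilon/2$, and a vector $y\in\R^d$ with the following property. Call a cell $C\subset C_0$ \emph{bad} if $V_\xi<\varepsilon$ on every cell of the chain from $C_0$ to $C$. Then every bad cell $C$ of level $k$ satisfies
\begin{equation}\label{3.3}
\xi-C\subset y+G_{n_k}.
\end{equation}
In particular, there are at most $q^d$ bad cells of each level.
\end{pro}

\begin{proof}
Put $\bar p=\max_np_n$. Let $C$ have level $k\ge1$, and let $n_k\le n\le k+c_0$. We first show that some $\lambda\in C$ satisfies
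\begin{equation}\label{3.4}
V_\xi(C)\ge\bar p^{\,-c_0}\,\phi_n\big(P_n^t(\xi-\lambda)\big)^2 .
\end{equation}
At most $c_0$ indices $i\le n$ lie outside $\{\pi(1),\dots,\pi(k)\}$. List them as $i_1,i_2,\dots$ in the order of the tower, and start from any $\lambda\in C$. By freeness there is a vector in
\[
Z_{i_s}\cap\big(\Theta_k+\Gamma_{\{i_1,\dots,i_{s-1}\}}\big)^\perp .
\]
By \eqref{2.2}, adding a suitable multiple of it to $\lambda$ makes $|m_{i_s}(\xi-\lambda)|^2\ge1/\bar p$. This changes neither the cell of $\lambda$ nor the values already obtained. After all these steps we may still add to $\lambda$ any vector of $L_n^\perp=P_n^{-t}\Z^d$ without changing them. Testing $V_\xi(C)$ on one-point sets now gives \eqref{3.4}.

Suppose that $\{M_n\}$ is unbounded. Lemma \ref{l3.2}(ii) and \eqref{3.4}, with $n=k+c_0$, give a constant $c>0$ such that $V_\xi\ge c$ on all cells of infinitely many levels. By \eqref{3.2}, $V_\xi\ge c$ on all cells, contrary to the assumption. So $\{M_n\}$ is bounded.

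Since $0\le n_{k+1}-n_k\le c_0+1$, there is $R\ge1$ with $|P_{n_k}^tx|\le R\,|P_{n_{k+1}}^tx|$ for all $k$ and $x$. Put
\[
\delta=\frac1{q(R+1)},\qquad\varepsilon=\bar p^{\,-c_0}c(\delta)^2 .
\]
By \eqref{3.2}, there are cells $C_0$ of arbitrarily large level with $V_\xi(C_0)<\varepsilon/2$.

Let $C$ have level $k\geq 1$ and satisfy $V_\xi(C)<\varepsilon$. Note that $\Theta_k^\perp\subset G_{n_k}$ by \eqref{2.3}. So \eqref{3.4} with $n=n_k$ and Lemma \ref{l3.2}(i) give a vector $y(C)$ with
\[
\xi-C\subset y(C)+G_{n_k},\qquad|P_{n_k}^t\,y(C)|<\delta .
\]
Let $C'$ be a child of $C$ with $V_\xi(C')<\varepsilon$. Then $P_{n_k}^t(y(C')-y(C))$ lies in $q^{-1}\Z^d$ and has length less than $(R+1)\delta=1/q$. Hence $y(C')=y(C)$. This proves \eqref{3.3} with $y=y(C_0)$.

Finally, a coset of $G_{n_k}$ contains at most $[\Theta_k:qL_{n_k}]\le q^d$ cells of level $k$.
\end{proof}

\begin{thm}\label{t3.4}
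In Case I, condition {\rm(H)} implies that $\mu$ is spectral.
\end{thm}

\begin{proof}
Suppose that $\inf_CV_\xi(C)=0$ for some $\xi$. Take $C_0$ as in Proposition \ref{p3.3}, and let $k_0$ be its level. By \eqref{3.2}, a bad cell has a bad child in each of its blocks. So there are at least $g_{k_0+1}\cdots g_k$ bad cells of level $k$. By \eqref{2.4} this product tends to infinity, contradicting Proposition \ref{p3.3}. Hence Lemma \ref{l3.1} applies, and $\mu=\nu_0$ is spectral.
\end{proof}

\section{Proof of Theorem \ref{t2.2} in Case II}

We keep the notation of Section 3 and begin with sufficiency.

\begin{pro}\label{p4.1}
Let $\pi$ be a tower with $g_k=1$ for all large $k$, and assume {\rm(G)}. Then every $\nu_k$ has a spectrum contained in $\Theta_k^\perp$.
\end{pro}

\begin{proof}
By Lemma \ref{l3.1}, it suffices to rule out $\inf_CV_\xi(C)=0$. Suppose that this happens. Take $\varepsilon$, $C_0$ and $y$ from Proposition \ref{p3.3}, with the level of $C_0$ so large that every cell contained in $C_0$ has only one block.

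Iterate \eqref{3.1}, stopping on each chain at the first cell that is not bad. Since $V_\xi(C_0)<\varepsilon/2$, the numbers $w(C_0,C)$ for these stopping cells have sum at most $1/2$. So at each level the bad cells have total weight at least $1/2$, and one of them has $w(C_0,C)\ge1/(2q^d)$. By K\"onig's lemma there is an infinite chain of bad cells $C^{(k)}$, indexed by level, whose weights have a positive product. In particular, $w(C^{(k)})\to1$.

Choose $\lambda_k\in C^{(k)}$ and put $\zeta_k=\xi-y-\lambda_k$. Then $\zeta_k\in G_{n_k}$ by \eqref{3.3}, and $\zeta_{k+1}-\zeta_k\in\Theta_k^\perp$. Hence
\[
\chi(x)=e^{2\pi i\langle\zeta_k,x\rangle}\qquad(x\in\Theta_k)
\]
defines a character of $\bigcup_k\Theta_k=\Gamma_{>0}$ with $\chi^q=1$. We have
\[
w(C^{(k)})=\Big|\frac1{p_{\pi(k)}}\sum_{a\in A_{\pi(k)}}e^{2\pi i\langle y,a\rangle}\chi(a)\Big|^2\longrightarrow1 .
\]
The sets $A_{\pi(k)}$ contain $0$ and shrink to $\{0\}$, and $\chi$ takes finitely many values. It follows that $\chi=1$ on $A_{\pi(k)}$ for all large $k$. By (G), $\chi=1$ on $\Gamma_{>0}$.

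Thus $\zeta_k\in\Theta_k^\perp$, that is, $\xi-y\in C^{(k)}$ for all $k$. But then $V_\xi(C^{(k)})\ge|\hat\nu_k(y)|^2\to1$. This is impossible, because $V_\xi(C^{(k)})<\varepsilon$ and we may take $\varepsilon<1$.
\end{proof}

An arbitrary spectrum of $\mu$ need not be regular. The next lemma extracts from it what the proof of necessity requires.

\begin{lemma}\label{l4.2}
Suppose that $\mu$ is spectral, and let $F=\{1,\dots,n\}$. Then, for some $m\ge n$, the measure $\mu_{>m}$ has a spectrum contained in $\Gamma_F^\perp$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset G_0$ be a spectrum of $\mu$. By Lemma \ref{l2.3}(ii), some $\Lambda_s$ is a spectrum of $\mu_F$. Take $m\ge n$ so large that the points of $\Lambda_s$ are distinct modulo $G_m$. Restrict the selection $s$ to the indices $n<i\le m$. By Lemma \ref{l2.3}(i), this gives a spectrum $\Lambda'\supset\Lambda_s$ of $\mu_F*\mu_{>m}$.

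Let $\lambda'\in\Lambda'$. If $\lambda\in\Lambda_s$ and $\lambda'-\lambda\notin G_m$, then $\hat\mu_{>m}(\lambda'-\lambda)\ne0$, and so $\hat\mu_F(\lambda'-\lambda)=0$. This applies to all but at most one $\lambda$. Since $\Sigma_{\mu_F}(\Lambda_s,\lambda')=1$, exactly one $\lambda\in\Lambda_s$ has $|\hat\mu_F(\lambda'-\lambda)|=1$. Equivalently, $\lambda'-\lambda\in\Gamma_F^\perp$.

So $\Lambda'$ is the disjoint union of the sets $\Lambda'_\lambda=\Lambda'\cap(\lambda+\Gamma_F^\perp)$, $\lambda\in\Lambda_s$. Each of them is orthogonal for $\mu_{>m}$, and
\[
1=\sum_{\lambda\in\Lambda_s}|\hat\mu_F(\xi-\lambda)|^2\,\Sigma_{\mu_{>m}}(\Lambda_\lambda',\xi).
\]
The coefficients $|\hat\mu_F(\xi-\lambda)|^2$ sum to $1$ and are positive for $\xi\notin G_0$. Hence each $\Lambda_\lambda'-\lambda$ is a spectrum of $\mu_{>m}$ contained in $\Gamma_F^\perp$.
\end{proof}

\begin{pro}\label{p4.3}
In Case II, if $\mu$ is spectral and {\rm(H)} holds, then {\rm(G)} holds.
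\end{pro}

\begin{proof}
Put $L_\infty=\bigcup_nL_n$. The decreasing groups $\Gamma_{>m}$ lie between $qL_\infty$ and $L_\infty$, and $[L_\infty:qL_\infty]\le q^d$. So there is $n$ such that $\Gamma_{>m}$ is one and the same group $\Gamma^*$ for all $m\ge n$. With $F=\{1,\dots,n\}$ we have $\Gamma_F+\Gamma^*=\Gamma_{>0}$. Suppose that (G) fails. Then $\Gamma_F\not\subset\Gamma^*$.

Take $m$ from Lemma \ref{l4.2}, and fix a tower $\pi$. Choose $k$ so that $\{1,\dots,m\}\subset\{\pi(1),\dots,\pi(k)\}$ and $g_j=1$ for all $j>k$. By Lemma \ref{l2.3}(i), $\nu_k$ has a spectrum $\Lambda\subset\Gamma_F^\perp$. Put $f=|\hat\nu_k|^2$.

We first bound $\int f$ from above. For $j\ge k$ put $\Theta_j^*=\Theta_j\cap\Gamma^*$. For $j>k$ we have $\Gamma_{\pi(j)}\subset\Gamma^*$ and $g_j=1$, so
\[
\Theta_j^*=\Theta_{j-1}^*+\Gamma_{\pi(j)},\qquad\Gamma_{\pi(j)}'\subset\Theta_{j-1}^*.
\]
Let $\lambda$ be a non-zero point of $(\Theta_k^*)^\perp$, and let $j>k$ be the first index with $\lambda\notin(\Theta_j^*)^\perp$. Then $\lambda\in Z_{\pi(j)}$. So $(\Theta_k^*)^\perp$ is orthogonal for $\nu_k$. Integrate the corresponding sum over a fundamental domain. Since $\Gamma_F\subset\Theta_k$, we have $\Theta_k^*\subsetneq\Theta_k$, and we obtain
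\begin{equation}\label{4.1}
\int f\le\frac1{\covol\Theta_k^*}<\frac1{\covol\Theta_k}.
\end{equation}

Next we change the digits so that (G) holds. Let $i=\pi(j)$ with $j>k$. By freeness, $\Gamma_i'+\Gamma_F$ has index $p_i$ in $\Gamma_i+\Gamma_F$. By the Smith normal form, some invertible rational linear map sends the pair $(\Gamma_i,\Gamma_i')$ to $(\Gamma_i+\Gamma_F,\Gamma_i'+\Gamma_F)$. Let $\tilde A_i$ be the image of $A_i$. It is of prime type, and the zero set of $m_{\tilde A_i}$ is $Z_i\cap\Gamma_F^\perp$.

The new lattices lie between $qL_i$ and $L_i$. So the sets $P_i^{-1}\tilde A_i\subset\Z^d$ can be chosen from a finite family. Leave the first $k$ factors of the tower unchanged. The new system has the same tower, the same $\Theta_j$ and the same $g_j$. It satisfies (G), because each of its tails generates $\Gamma^*+\Gamma_F=\Gamma_{>0}$.

Let $\tilde\nu_k$ be the convolution of the new factors, and let $\tilde f$ be the squared modulus of its Fourier transform. Proposition \ref{p4.1} gives $\sum_{\lambda\in\Theta_k^\perp}\tilde f(\xi-\lambda)\ge1$ for all $\xi$. Hence
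\begin{equation}\label{4.2}
\int\tilde f\ge\frac1{\covol\Theta_k}.
\end{equation}

Finally, $\Lambda\subset\Gamma_F^\perp$ is also orthogonal for $\tilde\nu_k$. The function $\tilde f$ is even, so the packing and tiling comparison of Kolountzakis \cite{K} gives
\[
\int\tilde f=\int\tilde f(\xi)\sum_{\lambda\in\Lambda}f(\xi-\lambda)\,d\xi
=\int f(\eta)\sum_{\lambda\in\Lambda}\tilde f(-\eta-\lambda)\,d\eta\le\int f .
\]
This contradicts \eqref{4.1} and \eqref{4.2}.
\end{proof}

Propositions \ref{p2.5}, \ref{p4.1} and \ref{p4.3}, together with \eqref{2.4}, prove Theorem \ref{t2.2} in Case II. The proofs of Theorems \ref{t1.3} and \ref{t1.4} are now complete.

\medskip
In the planar examples below we use the fact that freeness can be tested after inverting all the primes other than $3$. Put $E=\{0,e_1,e_2\}$.

\begin{ex}\label{e1}
Let $z_1=(1,0)^t$, $z_2=(1,3)^t$, $z_3=(0,1)^t$ and $z_4=(3,1)^t$. Take
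\[
D_i=\{0,z_i,9e_2-z_i\}\quad(i=1,2),\qquad D_i=\{0,z_i,9e_1-z_i\}\quad(i=3,4),
\]
with $M_1=\dots=M_4=2I$, and take $(M_n,D_n)=(3I,E)$ for $n\ge5$. Then every convolution of at most three factors is spectral, but $\mu$ is not.
\end{ex}

\begin{proof}
For $i\le4$ we have, up to powers of $2$, $\Gamma_i=\Z z_i+9\Z^2$ and $\Gamma_i'=3\Z z_i+9\Z^2$. Any three of the $z_i$ span $\Z^2$ modulo $3$, so $\{1,2,3,4\}$ has no free member. Hence $\mu$ is not spectral.

In each three-element subset of $\{1,2,3,4\}$, one vector lies outside the span of the other two modulo $3$, and its index is free. The same holds for two-element subsets, except for $\{1,2\}$ and $\{3,4\}$. There we use $z_2\notin\Z z_1+3\Z z_2+9\Z^2$ and the symmetric statement. If a finite set contains an index $n\ge5$, its largest member is free. So every set of at most three indices can be ordered by removing free members, and the construction in the proof of Theorem \ref{t1.3} gives a spectrum.
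\end{proof}

\begin{ex}\label{e2}
Let $(M_n,D_n)=(9I,E)$ for odd $n$, and $(M_n,D_n)=(2I,3E)$ for even $n$. Up to powers of $2$, we have $\Gamma_{2n-1}=3^{-2n}\Z^2$ and $\Gamma_{2n}=3^{1-2n}\Z^2$. Since $\Gamma_j'\supset3\Gamma_j$, the order $2,1,4,3,\dots$ is a tower, and $\mu$ is spectral. However, $2n$ is not free in $\{2n-1,2n\}$. So no changes of lattice make the factors admissible in their original order.
\end{ex}

\begin{ex}\label{e3}
Let $M_n=M=\left(\begin{smallmatrix}0&-3\\1&0\end{smallmatrix}\right)$ and $D=\{0,(1,0)^t,(2,1)^t\}$. Then $\Gamma(D)=\Z^2$ and $\Gamma'(D)=M\Z^2$. Take $D_1=D$, and $D_n=2D$ for $n\ge2$. The identity is a tower, so every finite convolution of factors is spectral. But $\Gamma_{>0}=\Z[1/3]^2$ and $\Gamma_{>1}=2\,\Z[1/3]^2$. Thus (G) fails, and $\mu$ is not spectral.
\end{ex}

\begin{re}
Suppose that $3\nmid\det(\alpha_n,\beta_n)$ for all $n$ in Theorem \ref{t1.3}. Then $\Gamma_n$ and $L_n$ agree $3$-adically, so only the largest member of a finite set can be free. Conditions (i)--(iii) then say simply that $(M_n,D_n)$ is admissible for every $n\ge2$.
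\end{re}

\begin{re}
The restrictions on $d$ and on the primes $p_n$ in Theorem \ref{t2.2} enter only through Proposition \ref{p2.5}. In every dimension, and for any mixture of primes, (H) is sufficient in Case I, and (H) together with (G) is sufficient in Case II.
\end{re}

Our proof uses both the boundedness of the digits and the discreteness of the zero sets $Z_n$. For a collinear triple in the plane, a non-empty zero set is a union of lines, and the counting in Lemma \ref{l2.6} and Proposition \ref{p3.3} is no longer available. We end with a question that we have not settled.

\medskip
\noindent{\bf(Qu 2):} What replaces {\rm(G)} in Theorem \ref{t1.3} when collinear triples are allowed?

\begin{thebibliography}{99}
\bibitem{AFL} L.-X. An, X.-Y. Fu, C.-K. Lai, On spectral Cantor--Moran measures and a variant of Bourgain's sum of sine problem, Adv. Math. 349 (2019).
\bibitem{AHH} L.-X. An, L. He, X.-G. He, Spectrality and non-spectrality of the Riesz product measures with three elements in digit sets, J. Funct. Anal. 277 (2019).
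\bibitem{AHT} L.-X. An, X.-G. He, L. Tao, Spectrality of the planar Sierpinski family, J. Math. Anal. Appl. 432 (2015).
\bibitem{ALZ} L.-X. An, Q. Li, M.-M. Zhang, The generalized Fuglede's conjecture holds for a class of Cantor--Moran measures, Pacific J. Math. (2025).
\bibitem{CDL} Y.-S. Cao, Q.-R. Deng, M.-T. Li, Spectrality of Moran-type measures generated by two-element and three-element digit sets, arXiv:2607.23071.
\bibitem{CL} M.-L. Chen, J.-C. Liu, The cardinality of orthogonal exponentials of planar self-affine measures with three-element digit sets, arXiv:1805.09941.
\bibitem{DHLai} X.-R. Dai, X.-G. He, C.-K. Lai, Spectral property of Cantor measures with consecutive digits, Adv. Math. 242 (2013).
\bibitem{DHLau} X.-R. Dai, X.-G. He, K.-S. Lau, On spectral $N$-Bernoulli measures, Adv. Math. 259 (2014).
\bibitem{DHLY} Q.-R. Deng, X.-G. He, M.-T. Li, Y.-L. Ye, The orthogonal bases of exponential functions based on Moran--Sierpinski measures, Acta Math. Sin. (Engl. Ser.) 40 (2024).
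\bibitem{DL} Q.-R. Deng, M.-T. Li, Spectrality of Moran-type Bernoulli convolutions, Bull. Malays. Math. Sci. Soc. 46 (2023).
\bibitem{DHS} D. Dutkay, D. Han, Q. Sun, On the spectra of a Cantor measure, Adv. Math. 221 (2009).
\bibitem{DHL} D. Dutkay, J. Haussermann, C.-K. Lai, Hadamard triples generate self-affine spectral measures, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{FW} Y.-S. Fu, Z.-X. Wen, Spectrality of infinite convolutions with three-element digit sets, Monatsh. Math. 183 (2017).
\bibitem{F} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, J. Funct. Anal. 16 (1974).
\bibitem{IP} A. Iosevich, S. Pedersen, Spectral and tiling properties of the unit cube, Int. Math. Res. Not. (1998).
\bibitem{JP} P. Jorgensen, S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, J. Anal. Math. 75 (1998).
\bibitem{K} M. Kolountzakis, Packing, tiling, orthogonality and completeness, Bull. London Math. Soc. 32 (2000).
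\bibitem{LRW} J. Lagarias, J. Reeds, Y. Wang, Orthonormal bases of exponentials for the $n$-cube, Duke Math. J. 103 (2000).
\bibitem{LW} J.-C. Liu, Z.-Y. Wang, The spectrality of self-affine measure under the similarity transformation of $GL_n(p)$, arXiv:2008.07047.
\bibitem{LZWC} J.-C. Liu, Y. Zhang, Z.-Y. Wang, M.-L. Chen, Spectrality of generalized Sierpinski-type self-affine measures, arXiv:2010.14724.
\bibitem{P} O. Perron, \"Uber l\"uckenlose Ausf\"ullung des $n$-dimensionalen Raumes durch kongruente W\"urfel I, II, Math. Z. 46 (1940).
\bibitem{Sh} R. Shi, Spectrality of a class of Cantor--Moran measures, J. Funct. Anal. 276 (2019).
\bibitem{St} R. Strichartz, Mock Fourier series and transforms associated with certain Cantor measures, J. Anal. Math. 81 (2000).
\bibitem{T} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, Math. Res. Lett. 11 (2004).
\bibitem{WD} Z.-Y. Wang, X.-H. Dong, Spectrality of Sierpinski--Moran measures, Monatsh. Math. 195 (2021).
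\end{thebibliography}

\end{document}
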